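\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gnp}{G_{n,p}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Desc}{\mathrm{Desc}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}\,}{\hfill$\Box$\medskip}

\title{The strong chromatic number of random graphs at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is strongly $k$-colorable if, however its vertices are divided into parts of size $k$ (after padding with isolated vertices), it has a proper $k$-coloring in which each part receives all $k$ colors. The least such $k$, the strong chromatic number, always exceeds the maximum degree $\Delta$. Loh and Sudakov showed that it is almost surely $\Delta+1$ for dense random graphs $\gnp$, and asked for which edge probabilities this is true. We prove that it is true for every $p=p(n)$. The main step is deterministic: if $\Delta$ exceeds an absolute constant and no two vertices have more than $\Delta/\log^{25}\Delta$ common neighbors, then the strong chromatic number is $\Delta+1$, regardless of the number of vertices.
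\end{abstract}

\section{Introduction}

Suppose that the vertices of a graph $G$ are divided into parts of size $k$. An \emph{independent transversal} is an independent set with one vertex in each part. Splitting $G$ into $k$ independent transversals is the same as finding a proper $k$-coloring that uses every color once on each part. If this can be done for every such partition, then $G$ is called \emph{strongly $k$-colorable}. When $k$ does not divide the number of vertices, one first adds the fewest isolated vertices that make it do so. The \emph{strong chromatic number} $s\chi(G)$ is the least $k$ with this property. It is at least $\Delta+1$, where $\Delta$ is the maximum degree, because for $k\le\Delta$ a whole part can be placed inside the neighborhood of one vertex.

This parameter goes back to Alon \cite{Al88} and Fellows \cite{Fe}. Fleischner and Stiebitz \cite{FS} proved that a cycle whose length is divisible by three is strongly $3$-colorable. For general graphs, Alon \cite{Al92} showed that $s\chi=O(\Delta)$, and Haxell \cite{Ha04,Ha08} obtained the bounds $3\Delta-1$ and $(11/4+o(1))\Delta$. The conjectured optimal bound is $2\Delta$. Axenovich and Martin \cite{AM} proved it for $n$-vertex graphs with $\Delta\ge n/6$, and Lo and Sanhueza-Matamala \cite{LSM} proved it asymptotically when $\Delta$ is linear in $n$. If each vertex has $o(\Delta)$ neighbors in each part, then Glock and Sudakov \cite{GS} showed that parts of size $(1+o(1))\Delta$ allow almost all vertices to be covered by disjoint independent transversals.

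Let $\gnp$ be the random graph on $n$ vertices with edge probability $p=p(n)$. An event holds \emph{almost surely} (a.s.) if its probability tends to $1$ as $n\to\infty$. Loh and Sudakov \cite{LS} proved that a.s.\ $s\chi(\gnp)=\Delta+1$ if $p\gg(\log^4n/n)^{1/3}$ and $p$ is bounded away from $1$. They also obtained the estimate $(1+o(1))\Delta$ down to $p\gg(\log n/n)^{1/2}$. They conjectured that this estimate holds whenever $p\ge c/n$, and they asked for all $p$ at which the value is exactly $\Delta+1$. Our first theorem settles both problems.

\begin{theorem}\label{thm:main}
For every function $p=p(n)$ with values in $[0,1]$, almost surely $s\chi(\gnp)=\Delta+1$, where $\Delta$ is the maximum degree of $\gnp$.
\end{theorem}

The \emph{codegree} of a graph is the largest number of common neighbors of two distinct vertices. Most of the work goes into the following statement.

\begin{theorem}\label{thm:codeg}
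There is a constant $\Delta_0$ such that every graph with maximum degree $\Delta\ge\Delta_0$ and codegree at most $\Delta/\log^{25}\Delta$ has strong chromatic number $\Delta+1$.
\end{theorem}

No relation between $\Delta$ and the number of vertices is assumed. This is what lets us reach random graphs of constant or vanishing average degree. The theorem also covers all $C_4$-free graphs of large maximum degree, and random $d$-regular graphs for fixed $d\ge\Delta_0$.

Several ingredients come from earlier work. Alon \cite{Al92} used the Local Lemma to split a strong coloring problem into smaller ones. The idea of singling out the vertices with many neighbors in a part, and joining them by new edges, is from \cite{LS}. We use a matching theorem of Delcourt and Postle \cite{DP} and the absorbing graphs of Montgomery \cite{Mo} as black boxes. The range $n^{-1/4}\le p\le3/4$ of Theorem \ref{thm:main} is quoted from \cite{LS}.

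In Section \ref{sec:random} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:codeg}, which is proved in Section \ref{sec:codeg}. The last section lists some open questions. Logarithms are natural, and we have not tried to optimize constants.

\section{Random graphs}\label{sec:random}

Two extreme ranges are covered neither by Theorem \ref{thm:codeg} nor by \cite{LS}: the one where $\Delta$ stays bounded, and the one where $p$ tends to $1$. We treat them directly.

\subsection{Properties of random graphs}

\begin{lemma}\label{lem:gnp}
Suppose that $\log(1/p)/\log n\to\kappa\in[0,\infty]$. The following hold almost surely.
\begin{enumerate}[(i)]
\item If $\kappa\le1$ and $p\le n^{-1/4}$, then $\gnp$ satisfies the hypotheses of Theorem \ref{thm:codeg}.
\item If $\kappa>1$, then $\gnp$ is a forest whose components have at most $\Delta+2$ vertices.
\item If $p\ge3/4$, then $\Delta\ge n/2$, and $\gnp$ contains no $K_{a,b}$ with $a,b\ge1$ and $a+b\ge\Delta+2$.
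\end{enumerate}
\end{lemma}

\begin{pf}
Recall from \cite{ER} that $n^{-1-1/j}$ is the threshold for containing a given tree with $j$ edges, and that a.s.\ there are no cycles if $np\to0$.

In (i), it follows that $\Delta$ a.s.\ exceeds any given constant. The probability that some two vertices have $t$ common neighbors is at most $n^2(enp^2/t)^t$. This tends to zero for $t=20$ if $p\le n^{-0.6}$. Otherwise it tends to zero for $t=\lceil n^{4/5}p\rceil$, and a.s.\ $\Delta\ge np/2$.

In (ii), put $x=1/(\kappa-1)$. Almost surely $\Delta\ge\lceil x\rceil-1$, and no component has more than $\lfloor x\rfloor\le\Delta+1$ edges.

In (iii), the bound on $\Delta$ is clear. Given such a $K_{a,b}$, deleting all other vertices disconnects the complement of $\gnp$. This deletes at most $n-\Delta-2$ vertices, while the complement has minimum degree $n-\Delta-1$. But Bollob\'as and Thomason \cite{BT} proved that, for every edge probability, the connectivity of a random graph a.s.\ equals its minimum degree.
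\end{pf}

\begin{lemma}\label{lem:forest}
A forest with maximum degree less than $k$, whose components have at most $k+1$ vertices, is strongly $k$-colorable.
\end{lemma}

\begin{pf}
The case $k=1$ is trivial, and for $k=2$ we are coloring a union of two matchings. For $k=3$ the forest is a subgraph of a cycle, so \cite{FS} applies. Let $k\ge4$ and fix a partition. By induction, it suffices to find a set $A$ with two vertices in each part, such that $A$ and its complement induce forests satisfying the hypothesis for $2$ and $k-2$, respectively.

The incidence matrix of the union of two laminar families is totally unimodular (see \cite[Chapter 41]{Sch}). Hence there is a set $A$ with $\lfloor2|S|/k\rfloor\le|A\cap S|\le\lceil2|S|/k\rceil$ for every member $S$ of either family. The parts form our first family. The second is defined on each component $T$ separately. If $|T|\le k$, we just take $T$. Then $|A\cap T|\le2$ and $|T\setminus A|\le k-2$, as required.

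Let $|T|=k+1$. As $T$ is not a star, it has distinct non-leaves $x,y$, each adjacent to a leaf. We have $d(x)+d(y)\le k+1$, with equality only if $T$ is a double star.

Suppose first that one of them, say $x$, has degree at most $k/2$. Let $b$ be a leaf at $x$, and take the sets $T\setminus\{b\}$ and $Q=(N(x)\cup\{x\})\setminus\{b\}$. Then $A$ has two vertices in $T\setminus\{b\}$ and at most one in $Q$. So $A\cap T$ contains no path on three vertices, and $|T\setminus A|\le k-1$. If $T\setminus A$ had a vertex of degree $k-2$, it would be a star on $k-1$ vertices containing $b$, and thus centered at $x$. This forces $k=4$, $|Q|=2$ and $A\cap Q=\emptyset$, whereas $2|Q|/k=1$.

Otherwise $k\ge5$ is odd, and $T$ is a double star with $d(x)=d(y)=(k+1)/2$. Take the sets $T$, $\{x,y\}$, and the two sets of leaves. Then $A$ has at least two vertices in $T$ and at most one in each of the other three sets. So $A\cap T$ induces maximum degree at most $1$. Also, if $x$ or $y$ is outside $A$, then it has a neighbor in $A$. Thus $T\setminus A$ has at most $k-1$ vertices and maximum degree at most $(k-1)/2\le k-3$.
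\end{pf}

\subsection{Proof of Theorem \ref{thm:main}}

Passing to subsequences, we may assume that the limit $\kappa$ exists and that $p$ stays in one of the following ranges. If $p\le n^{-1/4}$, combine Lemma \ref{lem:gnp} with Theorem \ref{thm:codeg} when $\kappa\le1$, and with Lemma \ref{lem:forest} when $\kappa>1$. If $n^{-1/4}\le p\le3/4$, apply \cite[Theorem 1.1(i)]{LS}. If $p\ge3/4$, there are at most two parts of size $\Delta+1$, and one part is trivial. With two parts we need a perfect matching of non-edges between them. By Hall's theorem, the only obstruction is a complete bipartite graph of the kind excluded by Lemma \ref{lem:gnp}(iii). \hfill$\Box$

\section{Graphs with small codegrees}\label{sec:codeg}

We now prove Theorem \ref{thm:codeg}. Fix $G$ as in the theorem, with a partition into parts of size $k=\Delta+1$, and put
\[
s=\lceil\sqrt k\,\rceil,\qquad L=\log^{10}k.
\]
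The codegree of $G$ is at most $k/\log^{25}k$, and we assume throughout that $k$ is large.

It is convenient to color slightly more general objects. A \emph{$D$-system} is a graph partitioned into independent parts, each of size $D$ (\emph{full}) or $D-1$ (\emph{short}), where every short part $V$ has a \emph{head} $h(V)$, a vertex outside $V$. A \emph{coloring} of the system is a proper coloring with colors $1,\ldots,D$ that is injective on each part, and in which no short part uses the color of its head. The system is \emph{acyclic} if its parts can be ordered so that each short part comes after the part containing its head. Its \emph{local degree} is the largest number of neighbors that a vertex has in one part. We will reduce our problem to the next lemma, whose proof is in Section \ref{sec:remaining}.

\begin{lemma}\label{lem:light}
For every $K$ there is $D_0$ such that the following holds for $D\ge D_0$. Every acyclic $D$-system with maximum degree at most $KD$, and with codegree and local degree at most $D^{0.9}$, has a coloring.
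\end{lemma}

The difficulty comes from a vertex that is adjacent to nearly all of some part. Its color must reappear on one of the few other vertices of that part. That vertex may be adjacent to nearly all of another part, and so on, for a number of steps that is not bounded in terms of $k$. Our plan is as follows.
\begin{enumerate}
\item Give each such vertex a few options for passing its color on, so that a color always travels along an independent set, called a route.
\item Divide the colors into small classes. For each class, fix in advance how routes continue far from their starting points. This leaves only local choices.
\item Using the Local Lemma and Hall's theorem, partition the vertices into routes and distribute the routes among the classes.
\item Contract the routes and apply Lemma \ref{lem:light} within each class.
\end{enumerate}

\subsection{Dominating vertices}

After deleting the edges inside parts, $G$ is a $k$-system with no short parts. We first remove the places where a color can be passed on in only one way.

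\begin{lemma}\label{lem:rigid}
It suffices to color a certain $k$-system whose graph is a subgraph of $G$, and in which no vertex has $k-1$ neighbors in a full part or more than $k/\log^{25}k$ neighbors in a short part.
\end{lemma}

\begin{pf}
As long as some $u$ has $k-1$ neighbors in a full part $V$, let $w$ be the remaining vertex of $V$. Delete $u$, move $w$ into its place, and delete any edges that now lie inside a part. Make $w$ the head of $V$, and of every part whose head was $u$. A coloring of the new system gives one of the old system, by giving $u$ the color of $w$.

The vertices left in $V$ have each lost an edge, so they can never play the role of $u$. Hence vertices only move from full parts to full parts, short parts never change, and heads stay outside their parts. Finally, each short part lies in the $G$-neighborhood of a deleted vertex, so the codegree bound applies to it.
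\end{pf}

We work in this system from now on. A vertex $u$ is a \emph{dominator} if it has at least $0.9k$ neighbors in some part $P(u)$. This part is unique and full. By the codegree bound it has no other dominator, and we call $u$ its head as well. Let $W_0(u)$ be the set of non-neighbors of $u$ in $P(u)$, and let $Y(u)$ be the set of neighbors of $u$ outside $P(u)$. Since $d(u)\le k-1$, Lemma \ref{lem:rigid} gives
\begin{equation}\label{eq:W}
|W_0(u)|\ge\max\{2,\ |Y(u)|+1\}.
\end{equation}
Call $u$ \emph{wide} if $|W_0(u)|\ge5s$, and \emph{narrow} otherwise.

Starting from a part $V$, list $h(V)$, then the head of the part containing $h(V)$, and so on while heads exist. Let $\Desc(x)$ be the union of the parts whose list contains $x$, and call $x$ \emph{cyclic} if $x\in\Desc(x)$. The digraph that sends each part to the part containing its head has no loops and has out-degrees at most one. The cyclic vertices are exactly the heads of the parts on its cycles. This gives the following facts.
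\begin{description}
\item[(D1)] Each part contains at most one cyclic vertex. If $x$ is not cyclic, then no vertex of $\Desc(x)$ is cyclic.
\item[(D2)] If $x,y$ are distinct non-cyclic vertices of a part $V$, then $V$, $\Desc(x)$ and $\Desc(y)$ are pairwise disjoint.
\item[(D3)] The parts can be ordered so that each part with a non-cyclic head comes after the part containing that head.
\end{description}

We will give each dominator $u$ a nonempty set $W(u)\subseteq W_0(u)$ of non-cyclic vertices, its \emph{options}. A \emph{chain} is a sequence of vertices, each of which is an option of the preceding one. A \emph{route} is a chain whose last vertex is not a dominator. A single non-dominator counts as a route. Since options are not cyclic, a chain never repeats a vertex. Each vertex is an option of at most one dominator, so a chain is determined by its two ends.

\begin{lemma}\label{lem:options}
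The options can be chosen with the following properties.
\begin{enumerate}[(i)]
\item Wide dominators have $2s$ options, and narrow ones have one or two. A dominator with only one option is cyclic or is itself an option.
\item Every chain is an independent set.
\item If $u_1u_2u_3$ is a chain and each $u_i$ has exactly one option, then $Y(u_1)\subseteq P(u_2)\setminus\{u_3\}$.
\end{enumerate}
\end{lemma}

\begin{pf}
We treat the cyclic dominators first, and then the others in the order of (D3). Each dominator $u$ will have a forbidden set $F(u)$ of size at most one. If $u$ is cyclic, $F(u)$ consists of the cyclic vertex of $P(u)$, if there is one. If $u$ is neither cyclic nor an option, $F(u)=\emptyset$. For $w\in W_0(u)\setminus F(u)$, which is not cyclic by (D1), call $w$ \emph{usable} if the set
\[
(F(u)\cup Y(u))\cap\Desc(w)
\]
has size at most one. Only usable vertices will become options, and for an option $w$ we define $F(w)$ to be this set.

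Let $f=|F(u)\cap W_0(u)|$, and let $b$ count the vertices of $W_0(u)\setminus F(u)$ that are not usable. By (D2),
\[
2b\le|Y(u)|+|F(u)|-f.
\]
With \eqref{eq:W}, this shows that there are at least $(|W_0(u)|-1)/2>0$ usable vertices, and at least two if $F(u)=\emptyset$. Choose $2s$ of them if $u$ is wide. If $u$ is narrow, choose two when possible and one otherwise. This gives (i).

Let $x_0x_1\ldots$ be a chain. The vertex $x_{i+1}$ is not adjacent to $x_i$. Suppose that $x_j$ is adjacent to $x_i$ for some $j\ge i+2$. Then $x_j\in Y(x_i)$, so $x_j$ belongs successively to $F(x_{i+1}),\ldots,F(x_{j-1})$. But then $x_j$ is not an option of $x_{j-1}$. This proves (ii).

For (iii), suppose that $w$ is the only option of $u$ and that $F(w)\ne\emptyset$. Then
\[
2b+1\le|Y(u)|+1-f\qquad\text{and}\qquad|Y(u)|+1\le|W_0(u)|=1+b+f.
\]
So $b=0$ and $|Y(u)|=f$, and $f=1$ by \eqref{eq:W}. Thus $F(u)\subseteq W_0(u)$ and $F(w)=Y(u)$. In (iii), both $F(u_2)$ and $F(u_3)$ are nonempty, so this applies to $u_1$ and to $u_2$. We get $Y(u_1)=F(u_2)\subseteq W_0(u_2)\setminus\{u_3\}$.
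\end{pf}

Delete the edges from each dominator $u$ to $P(u)$. For each chain as in (iii), also delete the remaining edge at $u_1$, so that $u_1$ becomes isolated. Call the resulting graph $H$. If every dominator has the same color as one of its options, and the parts are colored injectively, then all deleted edges are properly colored. So it is enough to
\begin{equation}\label{eq:goal}
\begin{gathered}
\text{partition the vertices into routes, and color the system}\\
\text{with graph $H$ so that each of these routes is monochromatic.}
\end{gathered}
\end{equation}
From now on, degrees and neighborhoods refer to $H$. Narrow dominators have degree less than $5s$, and every vertex has fewer than $0.9k$ neighbors in each part.

\subsection{Properties of routes}

If $x=x_0,\ldots,x_t=y$ is a chain, put $q(x,y)=\prod_{i<t}|W(x_i)|^{-1}$. If there is no such chain, put $q(x,y)=0$. Thus $q(x,y)$ is the probability that a route from $x$ visits $y$ when every step goes to a uniformly random option. Call a vertex \emph{free} unless it is the only option of some dominator. The next lemma stays valid if the option sets of wide dominators are reduced to size $s$, which we will do shortly.

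\begin{lemma}\label{lem:q}
Let $\epsilon\ge k^{-12}$.
\begin{enumerate}[(i)]
\item For each $y$, we have $\sum_{v\text{ free}}q(v,y)\le2$, and only $O(\log k)$ free vertices $v$ have $q(v,y)\ge\epsilon$.
\item If $q(x,y)\ge\epsilon$, then the chain from $x$ to $y$ has $O(\log k)$ non-isolated vertices, and their degrees sum to $O(k)$.
\item For each $x$, the sum of $q(x,y)$ over all non-isolated $y$ with $q(x,y)\ge\epsilon$ is $O(\log k)$. In particular, there are $O(\epsilon^{-1}\log k)$ such $y$.
\end{enumerate}
\end{lemma}

\begin{pf}
The vertices $v$ with $q(v,y)>0$ form one chain ending at $y$. Going backwards along it, $q(v,y)$ drops by a factor of at least two from each free vertex to the next. This gives (i). In (ii), only $O(\log k)$ vertices of the chain have two or more options, and only $O(1)$ are wide. In any run of consecutive vertices with one option, all but the last two are isolated. This proves (ii), and (iii) follows by taking expectations over a random route from $x$.
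\end{pf}

The \emph{stem} of a route from $v$ is the set of its non-isolated vertices $y$ with $q(v,y)>1/s$. Let $S(v)$ be the stem of the random route from $v$. For a part $V$ and distinct vertices $z,z'$, define
\begin{align*}
\omega(z,V)&=\sum_{v\in V\text{ free}}\pr{S(v)\text{ meets }N(z)},\\
\omega(z,z')&=\sum_{v\text{ free}}\pr{S(v)\text{ meets both }N(z)\text{ and }N(z')}.
\end{align*}
Say that $z$ is \emph{heavy} for $V$ if $\omega(z,V)\ge k/L$. Two distinct vertices $z,z'$ are \emph{rivals} if they are heavy for the same part, or if $\omega(z,z')\ge k/L$.

\begin{lemma}\label{lem:heavy}
\begin{enumerate}[(i)]
\item Each part has $O(L\log k)$ heavy vertices, and each vertex has $O(L^2\log k)$ rivals. Isolated vertices and narrow dominators are never heavy and have no rivals.
\item For every vertex $z$ and part $V$, we have $\sum_{v\in V\text{ free}}\pr{S(v)\cap N(z)=\emptyset}\ge0.04k$.
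\end{enumerate}
\end{lemma}

\begin{pf}
By Lemma \ref{lem:q}(i), both $\sum_V\omega(z,V)$ and $\omega(z,z')$ are at most $2d(z)$. This gives the last sentence of (i), and it shows that a vertex is heavy for at most $2L$ parts.

Given a part $V$, let $\mu(y)$ be the expected number of free $v\in V$ with $y\in S(v)$. Given a vertex $z$, let $\mu(y)$ instead be the expected number of free $v$ for which $S(v)$ contains $y$ and meets $N(z)$. In both cases $\mu(y)\le2$, and the total mass of $\mu$ is at most $ck\log k$ for an absolute constant $c$. If $z'$ is heavy for $V$, or if $\omega(z,z')\ge k/L$, respectively, then $\mu(N(z'))\ge k/L$. Suppose there were $t=\lceil2cL\log k\rceil$ such vertices $z'$. The union of their neighborhoods would have mass at least
\[
tk/L-t^2k/\log^{25}k>ck\log k,
\]
which is impossible. This proves (i).

For (ii), consider the vertices $v\in V$ that are neither cyclic nor options. There are at least $k-2s-2$ of them, all are free, and none has exactly one option. So a vertex $y\ne v$ lies in $S(v)$ with probability at most $1/2$. By (D2), this probability is positive only if $y\notin V$, and then for at most one such $v$. If $z$ has $j<0.9k$ neighbors in $V$, the expected number of these stems that meet $N(z)$ is therefore at most $j+(k-j)/2\le0.95k$.
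\end{pf}

Let $H^+$ be $H$ together with all edges between rivals. Its maximum degree is at most $2k$. For each wide $u$, discard the options $w$ for which $\{w\}\cup\Desc(w)$ contains a rival of $u$. By (D2), this discards $O(L^2\log k)$ options. Keep exactly $s$ of the others, and update $q$ accordingly. This changes neither the free vertices nor the distribution of stems, since a stem never continues past a wide vertex. Now \emph{every chain is independent in $H^+$}.

Let $C$ be a large absolute constant, and put
\[
\theta=10^{-3},\qquad m=\lfloor k/L^4\rfloor,\qquad\lambda=k/m\sim L^4,\qquad D=\lambda/C.
\]
Divide the $k$ colors into $Cm$ \emph{classes}, where class $a$ has $D_a\in\{\lfloor D\rfloor,\lceil D\rceil\}$ colors. Arrange the classes in $C$ \emph{layers} of $m$ classes each.

For each class $a$ and dominator $u$, we will fix an option $\phi_a(u)$. An \emph{$a$-chain} is a chain in which every step goes from some $u$ to $\phi_a(u)$. Let $Z_a(\epsilon)$ be the set of non-isolated $y$ for which there is an $a$-chain from some $x$ to $y$ with $q(x,y)\le\epsilon$. Write
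\[
Z_a=Z_a(k^{-9})\subseteq Z_a'=Z_a(k^{-2}).
\]
A vertex is \emph{near} a part $V$ if it is adjacent in $H^+$ to some $y$ with $q(v,y)\ge k^{-4}$ for a free $v\in V$. We prove the following lemma in Section \ref{sec:remaining}.

\begin{lemma}\label{lem:deep}
The maps $\phi_a$ can be chosen with the following properties.
\begin{enumerate}[(i)]
\item Each $Z_a'$ is independent in $H^+$.
\item For each part $V$, there is at most one class $a$ such that $Z_a$ has vertices near $V$, and there are $O(\log k)$ of these vertices.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:codeg}}

Fix such maps. Independently, each free vertex $v$ makes one \emph{proposal} in each layer. A proposal consists of a uniformly random class $a$ of that layer, together with a route from $v$. The route moves to a uniformly random option as long as its current vertex $y$ has $q(v,y)>1/s$, and it follows $\phi_a$ afterwards. Its stem is thus distributed as $S(v)$, whatever the class.

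The \emph{footprint} of the proposal is the set of non-isolated $y$ on the route with $q(v,y)\ge k^{-11}$. The random steps end at a vertex $y$ with $q(v,y)\ge s^{-2}\ge k^{-2}$. Therefore, for every non-isolated $y$ on the route,
\begin{equation}\label{eq:tail}
y\in Z_a'\ \text{ if }q(v,y)<k^{-4},\qquad y\in Z_a\ \text{ if $y$ is not in the footprint.}
\end{equation}
A proposal of class $a$ made by a vertex of $V$ is \emph{rejected} in each of the following cases, and \emph{survives} otherwise.
\begin{description}
\item[(R1)] A vertex of its footprint is adjacent in $H^+$ to a vertex of $Z_a$.
\item[(R2)] A vertex of its footprint has a rival in the footprint of another proposal of class $a$.
\item[(R3)] Its stem meets $N(z)$, where $z$ is heavy for $V$ and lies in the footprint of a proposal of class $a$ that is not rejected by (R1) or (R2).
\end{description}
By \eqref{eq:tail} and Lemma \ref{lem:deep}(i), the vertex of $Z_a$ in (R1) must be near $V$. The proof of the next lemma is also postponed.

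\begin{lemma}\label{lem:proposals}
With positive probability, the following hold for every class $a$, part $V$, and distinct vertices $z,z'$. In (P1)--(P4), only proposals of class $a$ are counted.
\begin{description}
\item[(P1)] At most $4\lambda d(z)/k+\lambda/L$ stems meet $N(z)$. At most $\lambda/L$ footprints meet $N(z)$ outside their stems.
\item[(P2)] If $z$ is not heavy for $V$, at most $2\lambda/L$ stems from $V$ meet $N(z)$. If $z,z'$ are not rivals, at most $2\lambda/L$ stems meet both $N(z)$ and $N(z')$.
\item[(P3)] There are at least $0.02\lambda$ proposals from $V$. If $z$ is heavy for $V$, at least $0.02\lambda$ of them have stems disjoint from $N(z)$.
\item[(P4)] At most $\lambda/L$ proposals from $V$ are rejected by (R2).
\item[(P5)] Each free vertex has at most $\theta C$ rejected proposals.
\item[(P6)] For each nonempty set $I$ of classes, at most $\theta D|I|$ vertices of $V$ make at least $|I|/m+\theta C$ proposals with class in $I$.
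\end{description}
\end{lemma}

Fix such an outcome. We first show that \emph{each part $V$ has at least $0.01\lambda$ surviving proposals of each class $a$}. Call a vertex that is heavy for $V$ \emph{active} if it lies in $Z_a$, or in the footprint of a proposal of class $a$ not rejected by (R1) or (R2). Two active vertices would be rivals. They cannot both lie in $Z_a$ or in one footprint, since these sets are independent in $H^+$, and the other possibilities are excluded by (R1) and (R2). So there is at most one active vertex.

By (P3), at least $0.02\lambda$ proposals of class $a$ from $V$ have stems containing no neighbor of an active vertex. None of them is rejected by (R3), and at most $\lambda/L$ are rejected by (R2). Each of the $O(\log k)$ vertices of $Z_a$ near $V$ is either active or not heavy for $V$. By (P1) and (P2), it is therefore adjacent in $H$ to at most $3\lambda/L$ of their footprints. Its rivals lie in $O(L^2\log^2k)$ footprints of class $a$. Thus (R1) rejects only $o(\lambda)$ of these proposals, which proves the claim.

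Next we verify Hall's condition, with some room. Let $I$ be a nonempty proper subset of the classes. We claim that
\begin{equation}\label{eq:hall}
\begin{gathered}
\text{at most $\textstyle\sum_{a\in I}D_a-2$ free vertices of $V$}\\
\text{have all their surviving classes in $I$.}
\end{gathered}
\end{equation}
If $|I|\le(1-2\theta)Cm$, then (P5) and (P6) bound the number of these vertices by $\theta D|I|$. Otherwise, let $J$ be the complement of $I$, so $|J|/m<2\theta C$. The part $V$ has at least $0.01CD|J|$ surviving proposals with class in $J$. By (P6), all but $\theta CD|J|$ of them come from vertices that make fewer than $3\theta C$ proposals in $J$. So the number of vertices with a surviving class in $J$ is at least
\[
\frac{0.01-\theta}{3\theta}\,D|J|=3D|J|\ge\sum_{a\in J}D_a+2,
\]
and \eqref{eq:hall} follows.

We now select routes. Cyclic vertices are not options, so they are free. Select a surviving proposal for each of them, in such a way that on each cycle of heads at least two different classes appear. This is possible by (P5).

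Then go through the parts in the order of (D3). In each part $V$, give class $a$ exactly $D_a$ places. If $V$ has a head, that head already lies on a selected route, and we remove one place from the class of this route. If the head is a dominator, the route also covers one option in $V$. If $V$ has a cyclic vertex, that vertex takes one place in its class. The vertices of $V$ not yet covered are free, and they are as many as the remaining places. At most two places have been removed. So by \eqref{eq:hall} and Hall's theorem, we can select a surviving proposal for each of these vertices so as to fill the places exactly. In the end, the selected routes partition the vertex set.

For each class $a$, form a $D_a$-system whose vertices are the selected routes of class $a$. The routes starting in $V$ form one part. This part is short exactly when $V$ has a head lying on a route of class $a$, and we take that route as its head. Two routes in different parts are adjacent if $H$ has an edge between them.

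Suppose that following heads in this system led from some part $V$ back to $V$. Then following the original heads would also lead from $V$ back to $V$, and all the heads met would be cyclic. Cyclic vertices start their own routes, so a whole cycle of heads would have class $a$, which we have avoided. Hence heads lie outside their parts, and the system is acyclic.

By \eqref{eq:tail}, (R1) and Lemma \ref{lem:deep}(i), every edge of $H$ between two selected routes of class $a$ joins their footprints. Lemma \ref{lem:q}(ii) now gives the following bounds.
\begin{itemize}
\item Summing (P1) over a footprint, the maximum degree is $O(\lambda)=O(CD)$.
\item By (R2), there is no pair of rivals between two selected footprints. Summing (P1) and (P2) over pairs of their vertices, the codegree is $O(\lambda\log^2k/L)$.
\item Let $z$ lie in a selected footprint. If $z$ is heavy for $V$, then by (R3) no selected stem of class $a$ from $V$ meets $N(z)$. Otherwise (P2) applies. Together with (P1), this bounds the local degree by $O(\lambda\log k/L)$.
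\end{itemize}
The last two bounds are $O(\log^{32}k)$, which is less than $D_a^{0.9}$. By Lemma \ref{lem:light}, the system has a coloring with the colors of class $a$.

Give each vertex the color of its route. Routes are independent, and routes starting in the same part get different colors, so this coloring of $H$ is proper. The routes starting in a part also avoid the color of its head. Hence every part is colored injectively, and short parts avoid the colors of their heads. This achieves \eqref{eq:goal}, and proves the theorem apart from Lemmas \ref{lem:light}, \ref{lem:deep} and \ref{lem:proposals}. \hfill$\Box$

\subsection{Probabilistic tools}

We use the following standard Chernoff bounds. If $X$ is a sum of independent random variables with values in $[0,b]$, then
\[
\pr{X\ge t}\le e^{-t/(6b)}\ \text{ for }t\ge2\,\mathbb EX,\qquad\pr{X\le\mathbb EX/2}\le e^{-\mathbb EX/(8b)}.
\]
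We also need three known results.

\begin{theorem}[Lov\'asz Local Lemma, see \cite{AS}]
Consider finitely many events determined by independent random variables. Suppose that for each event $E$, the probabilities of the events sharing a variable with $E$, including $E$, sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theorem}

The next statement is the case $r=g=2$, $\beta=1/20$ of \cite[Theorem 1.16]{DP}.

\begin{theorem}[Delcourt and Postle]\label{thm:DP}
There is $\alpha>0$ such that the following holds for all large $N$. Let $\mathcal G$ be a bipartite graph with sides $\mathcal A,\mathcal B$, whose degrees are at least $(1+N^{-\alpha})N$ in $\mathcal A$ and at most $N$ in $\mathcal B$. Suppose that some pairs of disjoint edges are declared to conflict, so that:
\begin{itemize}
\item each edge conflicts with at most $\alpha N\log N$ edges;
\item for any two distinct edges, at most $N^{0.95}$ edges conflict with both;
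\item for any edge $e$ and vertex $x\notin e$, at most $N^{0.95}$ edges at $x$ conflict with $e$.
\end{itemize}
Then $\mathcal G$ has a matching that covers $\mathcal A$ and contains no conflicting pair.
\end{theorem}

\begin{lemma}[Montgomery {\cite[Lemma 2.8]{Mo}}]\label{lem:Mo}
For all large $\ell$, there is a bipartite graph of maximum degree at most $40$ with sides $X$ and $Y\cup Z$, where $|X|=3\ell$ and $|Y|=|Z|=2\ell$, that has a perfect matching between $X$ and $Y\cup Z'$ for every $Z'\subseteq Z$ of size $\ell$.
\end{lemma}

\subsection{Proofs of remaining lemmas}\label{sec:remaining}

\begin{pf}[Proof of Lemma \ref{lem:deep}]
Choose each $\phi_a(u)$ uniformly and independently from $W(u)$. For a non-isolated $y$ and $\epsilon\in\{k^{-2},k^{-9}\}$, let $Q_\epsilon(y)$ be the shortest chain ending at $y$ whose $q$-value is at most $\epsilon$, if there is one. Its $q$-value is at least $\epsilon/s$. We have $y\in Z_a(\epsilon)$ exactly when $Q_\epsilon(y)$ is an $a$-chain. This event has probability at most $\epsilon$ and depends on $O(\log k)$ non-constant variables. For fixed $a$, $u$ and $\epsilon$, the events of this kind that involve $\phi_a(u)$ have total probability $O(\log k)$, by Lemma \ref{lem:q}(iii).

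There are two types of bad events, each an intersection of two independent events.
\begin{itemize}
\item $y,y'\in Z_a'$, where $yy'$ is an edge of $H^+$, and $Q_{k^{-2}}(y)$ and $Q_{k^{-2}}(y')$ are disjoint.
\item $y\in Z_a$ and $y'\in Z_{a'}$, where $y,y'$ are near a common part, and either $a\ne a'$ or $Q_{k^{-9}}(y)$ and $Q_{k^{-9}}(y')$ are disjoint.
\end{itemize}
By Lemma \ref{lem:q}, each part has $O(k^6\log k)$ vertices near it, and each vertex is near $O(k\log k)$ parts. There are at most $k$ classes. So the bad events involving a given variable have total probability
\[
O(\log k)\left(2k\cdot k^{-2}+k^8\log^2k\cdot k^{-9}\right)=O(\log^3k/k).
\]
By the Local Lemma, all of them can be avoided.

Two intersecting $a$-chains lie in a common chain, which is independent in $H^+$. This gives (i). In (ii), all the vertices in question belong to one $Z_a$, and their chains $Q_{k^{-9}}$ pairwise intersect. So they lie on one $a$-chain, and $Q_{k^{-9}}(y)$ contains all of them, where $y$ is the last one. There are $O(\log k)$ of them by Lemma \ref{lem:q}(ii).
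\end{pf}

\begin{pf}[Proof of Lemma \ref{lem:proposals}]
Split the properties into separate events, one for each class and each vertex, part, or pair of these, and drop the events that hold trivially. By Lemma \ref{lem:q}, only $k^{O(1)}$ vertices can appear in the footprints of a given free vertex. Each vertex can appear in the footprints of only $O(\log k)$ free vertices. Since $H^+$ has maximum degree at most $2k$, each event shares a proposal with at most $k^{c}$ others, where $c$ does not depend on $C$. By the Local Lemma, it suffices to show that each event fails with probability at most $k^{-c-1}$.

A free vertex proposes a given class with probability $1/m=\lambda/k$. The first count in (P1) thus has mean at most $2\lambda d(z)/k$. A given vertex $y$ with $q(v,y)\le1/s$ lies on the route from $v$ with probability at most $1/s$, whatever the class. So the second count has mean $O(\lambda\log k/s)=o(1)$. The counts in (P2) have mean at most $\lambda/L$. Those in (P3) have mean at least $0.04\lambda$, by Lemma \ref{lem:heavy}(ii). All of these are sums of independent indicators, so the failure probabilities are $e^{-\Omega(L^3)}$.

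For (P4), say that two proposals \emph{clash} if they have the same class and their footprints contain a pair of rivals. Once a proposal is given, at most $b=O(L^2\log^3k)$ other free vertices can clash with it. If (P4) fails, we can greedily find $j=\lfloor\lambda/(L(2b+2))\rfloor=\Omega(\log^7k)$ disjoint clashing pairs of class $a$, each including a proposal from $V$. The expected number of such pairs is at most $kb/m^2\le1$. Disjoint pairs are independent, so the failure probability is at most $1/j!$.

For (P5), consider the proposal of $v\in V$ in one layer. By Lemma \ref{lem:deep}(ii), rule (R1) can reject it for at most one class. The vertex $z$ in (R3) cannot lie on its own route, since routes are independent. So rejection by (R2) or (R3) requires one of $O(b)$ other vertices, determined by this proposal, to choose the same class. Thus the proposal is rejected with probability $O(b/m)\le k^{-1/2}$. The layers are independent, so (P5) fails at $v$ with probability at most $2^Ck^{-\theta C/2}$. This is small enough when $C$ is large.

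For (P6), the number of proposals in $I$ made by a free vertex has mean $|I|/m$ and variance at most $|I|/m$. By Chebyshev's inequality, the expected number of vertices counted in (P6) is at most $D|I|/(\theta^2C)\le\theta D|I|/2$. By the Chernoff bound, (P6) fails for $V$ with probability at most $\sum_{i\ge1}k^ie^{-\theta Di/6}=e^{-\Omega(D)}$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{lem:light}]
We will give the vertices lists of colors, disjoint for adjacent vertices, with the following property. Each full part can be colored injectively from the lists, and each short part can be so colored while avoiding any one prescribed color. Since the system is acyclic, the parts can then be colored one at a time. With $\alpha$ from Theorem \ref{thm:DP}, put
\[
\eta=\min\Big\{\frac\alpha2,\frac1{40}\Big\},\quad t=\lceil D^\eta\rceil,\quad\ell=\Big\lfloor\frac D{t+4}\Big\rfloor,\quad\delta=\Big\lfloor\frac\ell{10t}\Big\rfloor,\quad B=\lceil\log^2D\rceil.
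\]

We use the following layout in each part $V$. Divide the colors into sets $Y_0,\ldots,Y_t,Y^*,U$, where
\[
|Y_i|=\ell+(2i-t)\delta,\qquad|Y^*|=2\ell,\qquad|U|=D-(t+3)\ell\in[\ell,1.1\ell].
\]
Create $|V|-t\ell\le5\ell$ \emph{slots}, later to be filled by vertices. Join $3\ell$ of them to $Y^*\cup Y_t$ as in Lemma \ref{lem:Mo}, with $Y=Y^*$ and with $Y_t$ as a subset of $Z$. There remain $|U|$ slots if $V$ is full and $|U|-1$ if it is short. Join these to $U$ so as to form an alternating path that starts with a color.

Distribute the slots as evenly as possible among the indices $1,\ldots,t$, with $n_i$ slots for index $i$. Divide $V$ into sets $X_1^+,\ldots,X_t^+$ with $|X_i^+|=\ell+(2i-1-t)\delta+n_i$. Give each slot of index $i$ its own $B$ \emph{candidates} in $X_i^+$. There is room for this, since $B=o(t)$. We fix this layout on positions, and fill the positions by uniformly random orderings of $V$ and of the colors. All these orderings are independent.

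Consider a pair $(v,c)$ of a vertex and a color. Call it \emph{open} if, in the part of $v$, either $c\in U$, or $v\in X_i^+$ and $c\in Y_{i-1}\cup Y_i$ for some $i$. Call it \emph{reserved} if $v$ is a candidate for a slot joined to $c$. Call it \emph{blocked} if $(u,c)$ is reserved for some neighbor $u$ of $v$. A given pair is open with probability at most $4\ell/D$, and reserved with probability $O(\ell B/D^2)$. We claim that with positive probability, the following hold in every part $V$, for all $v\in V$ and all colors $c$.
\begin{enumerate}[(a)]
\item At most $8K\ell$ neighbors $u$ of $v$ have $(u,c)$ open.
\item Each of $Y_0,\ldots,Y_t,U$ contains at most $\ell/100$ colors $c'$ with $(v,c')$ blocked.
\item Each $X_i^+$ contains at most $\ell/100$ vertices $v'$ with $(v',c)$ blocked.
\item Each slot has a candidate $v'$ such that $(v',c')$ is not blocked for any color $c'$ joined to the slot.
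\end{enumerate}
To see this, condition on the orderings in $V$. Each count in (a)--(c) is then bounded by a sum of independent contributions from the other parts, where in (b) and (c) we count blocking pairs with multiplicity. By the bound on the local degree, each contribution is at most $40BD^{0.9}$. The mean is at most $4K\ell$ in (a), and it is $O(K\ell^2B/D)=o(\ell)$ in (b) and (c). As $\ell\ge D^{0.97}$, the failure probabilities are at most $\exp(-D^{0.05})$.

For (d), condition on everything except the orderings within the sets $X_i^+$ of $V$. If (c) holds for $V$, then at most $0.4\ell$ of the at least $0.9\ell$ vertices of $X_i^+$ are unsuitable for a given slot. So all its candidates are unsuitable with probability at most $2^{-B}$. Each of these events depends only on $V$ and the at most $KD^2$ parts adjacent to it, so the Local Lemma proves the claim.

Fill each slot with a candidate given by (d), and put the colors joined to the slot in the list of that vertex. Let $X_i$ be what remains of $X_i^+$. The sets
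\begin{equation}\label{eq:ladder}
Y_0,\ X_1,\ Y_1,\ \ldots,\ X_t,\ Y_t
\end{equation}
have sizes between $0.9\ell$ and $1.1\ell$, increasing by $\delta$ at each step.

We now build a graph $\mathcal G$ as a disjoint union over all parts. Let $M=\lfloor\ell/5\rfloor$. For each two consecutive sets $P,Q$ in \eqref{eq:ladder}, put a new copy of $P$ in $\mathcal A$ and a new copy of $Q$ in $\mathcal B$. Join them by $M$ edge-disjoint matchings of unblocked pairs, each covering $P$. We require the matchings to omit successive intervals of length $\delta$ in a cyclic ordering of $Q$. They can be found one at a time by Hall's theorem, since by (b) and (c) each element misses at most $\ell/100+M<|P|/2$ possible partners. Every element of $Q$ is omitted at least $\lfloor M\delta/|Q|\rfloor\ge M/(13t)$ times. Next, for each vertex $v$ that does not fill a slot of the alternating path, put a new copy of $v$ in $\mathcal A$. Join it to new copies, in $\mathcal B$, of $M$ colors $c\in U$ with $(v,c)$ unblocked.

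Every edge of $\mathcal G$ represents an open unblocked pair, and distinct edges represent distinct pairs. Declare $(u,c)$ and $(v,c)$ to conflict when $u$ and $v$ are adjacent. Such edges come from different parts, so they are disjoint. Put $N=\lfloor(1-1/(13t))M\rfloor$. The degrees in $\mathcal B$ are at most $N$, and those in $\mathcal A$ equal $M\ge(1+N^{-\alpha})N$. By (a), each edge has $O(KN)$ conflicts. The last two conditions of Theorem \ref{thm:DP} follow from the bounds on the codegree and the local degree, since $D^{0.9}\le N^{0.95}$. So there is a conflict-free matching covering $\mathcal A$. For each pair $(v,c)$ in it, add $c$ to the list of $v$.

All listed pairs are unblocked, and those coming from slots are reserved. Together with the absence of conflicts, this shows that adjacent vertices have disjoint lists.

Finally, fix a part. The matching gives an injection from each set in \eqref{eq:ladder} to the next. These injections form disjoint paths, all ending in $Y_t$. Taking alternate edges from the start of each path, we match all of $\bigcup X_i$ to colors of $\bigcup Y_i$, and we leave unused only colors of $Y_t$. As $\sum|Y_i|-\sum|X_i|=\ell$, exactly $\ell$ colors are unused. By Lemma \ref{lem:Mo}, these colors and $Y^*$ can be matched to the vertices in the first $3\ell$ slots. Thus the vertices off the alternating path are matched bijectively to the colors outside $U$.

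If the part is full, the alternating path has a perfect matching, and we are done. If it is short, the path has a perfect matching after the removal of any one color of $U$. This handles a prescribed color in $U$. To avoid a color $c\notin U$, move the vertex colored $c$ to the color of $U$ in its list, and match the path avoiding that color.
\end{pf}

\section{Concluding remarks}

Some bound on the codegree is necessary in Theorem \ref{thm:codeg}. Let $a=\lceil\Delta/2\rceil+1$, and take the disjoint union of $K_{a,a}$ and a star with $\Delta$ leaves. If the two sides of $K_{a,a}$ are placed in two different parts, they need $2a>\Delta+1$ colors. It would be interesting to know whether codegree at most $\epsilon\Delta$ suffices for some fixed $\epsilon>0$. Our argument does not reach this, because the color classes must have polylogarithmic size for the Local Lemma to apply.

Theorem \ref{thm:codeg} also leaves small degrees open. We do not know whether every forest has strong chromatic number $\Delta+1$, or for which small $d$ the random $d$-regular graph a.s.\ has strong chromatic number $d+1$.

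\end{document}
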